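\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\up}{|\!\uparrow\rangle}
\newcommand{\dn}{|\!\downarrow\rangle}
\begin{document}
\title{\large\bf Ground state energy of hard-core lattice bosons.\\
The optimal bound at a given coordination number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
We determine the best upper bound on the ground state energy per site of
hard-core bosons that depends only on the coordination number $k$ and the
density $\rho$. It is the lowest energy of an invariant state on the Bethe
lattice. The bound holds on every finite $k$-regular graph, is asymptotically
attained at large girth, and is strict on periodic lattices with cycles. With
$s=\rho(1-\rho)$ it never exceeds $-ks-s^2$, and it equals
$-ks-\frac{k}{k-1}s^2[1+O(\sqrt{s/k})]$. We also show that the energy per
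site of a finite periodic cell is a lower bound on that of the infinite
lattice. The proofs combine an inequality for double covers with a Lee--Yang
property of the ground state.
\end{abstract}

\section{Introduction}

The hard-core lattice Bose gas, or equivalently the spin-$\frac12$ $XY$ model
at fixed magnetization \cite{MM}, has no adjustable coupling. Its ground state
energy is a function of the lattice and the density alone. It is known exactly
for the chain \cite{LSM}, but in higher dimensions one depends on estimates.
This paper asks how good an estimate can be if it uses nothing about the
lattice except the coordination number.

Let $\Lambda$ be a finite simple graph, $k$-regular with $k\geq2$ unless stated
otherwise, and let $E\Lambda$ be its set of edges. Each site has the states
$|0\rangle,|1\rangle$ and the operators $b_x=|0\rangle\langle1|$,
$n_x=b_x^*b_x$. The Hamiltonian is
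\begin{equation}
H=-A\ ,\qquad A=\sum_{e\in E\Lambda}A_e\ ,\qquad
A_{\{x,y\}}=b_x^*b_y+b_y^*b_x\ .
\end{equation}
We write $E_0=-\lambda(\Lambda,N)$ for its lowest eigenvalue with $N$
particles, and
\[
\rho=N/|\Lambda|\ ,\qquad s=\rho(1-\rho)\ .
\]
The constant wave function gives $E_0\leq-ks|\Lambda|$.

S\"ut\H o \cite{S1} set out to lower this bound by an extensive amount for all
$k$ and $\rho$, using trial functions that depend on the number of
particle-hole bonds. His estimates involve only $k$ and $\rho$. They rest on
unproved approximations for the statistics of these bonds, and he cautioned
that they might fail as bounds. Some do: for $k=2$ and $\rho=0.1,\,0.2$ they
give $|E_0|/|\Lambda|$ as $0.199,\,0.383$, whereas the exact value
$\frac2\pi\sin\pi\rho$ is $0.1967,\,0.3742$. The study was continued in
\cite{S2}.

More recently, product states have been improved by shallow quantum circuits
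for general local Hamiltonians \cite{AGMS}, and circuit energies of the $XY$
model have been computed on regular graphs of large girth \cite{MSS}. For the
Bose--Hubbard model the leading term of the energy has been derived for
$k\to\infty$ \cite{FPP} and in the dilute limit on Bravais lattices
\cite{MNW}. In graph theory $\lambda(\Lambda,N)$ is the spectral radius of a
token graph. It was bounded from above in \cite{BBKL} and shown to be concave
in $N$ in \cite{J}; see also \cite{W}. To our knowledge, the best bound of the
kind sought in \cite{S1} has not been identified.

The answer is given by the Bethe lattice, that is, the infinite $k$-regular
tree $\bf T$. Call a state $\omega$ on its quasi-local algebra {\em invariant}
if all automorphisms of $\bf T$ preserve it, and put
\begin{equation}\label{def}
\epsilon_k(\rho)=\max\left\{\tfrac k2\,\omega(A_e):\ \omega\mbox{ invariant},\
\omega(n_x)=\rho\right\}.
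\end{equation}
The maximum exists by compactness. The function $\epsilon_k$ is concave and
lies between $0$ and $k\min(\rho,1-\rho)$, so it is continuous on $[0,1]$. A
sequence of finite graphs with degrees at most $k$ is {\em tree-like} if, for
each $R$, the fraction of sites whose ball of radius $R$ is isomorphic to that
of $\bf T$ tends to one.

\begin{theorem}
For every $k$-regular graph $\Lambda$ and every $N$,
\begin{equation}\label{main}
E_0\leq-\epsilon_k(\rho)|\Lambda|\ .
\end{equation}
If $\Lambda_j$ is a tree-like sequence of $k$-regular graphs and
$N_j/|\Lambda_j|\to\rho$, then
$\lambda(\Lambda_j,N_j)/|\Lambda_j|\to\epsilon_k(\rho)$. Hence (\ref{main}) is
optimal for each $k$ and $\rho$.
\end{theorem}

Thus any invariant trial state on the tree yields a rigorous bound for all
lattices of the same coordination number, whatever cycles they contain. This
leads to explicit estimates.

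\begin{theorem}
For every $k$-regular graph $\Lambda$ and every $N$,
\begin{equation}\label{explicit}
ks+s^2\leq\epsilon_k(\rho)\leq|E_0|/|\Lambda|\leq(k+1)s\ .
\end{equation}
Moreover, uniformly in $k\geq2$ and $0<\rho<1$,
\begin{equation}\label{asym}
\epsilon_k(\rho)=ks+\frac k{k-1}\,s^2\left[1+O\big(\sqrt{s/k}\big)\right].
\end{equation}
\end{theorem}

So the optimal correction to $ks$ is known asymptotically both at low density
for each $k$ and at large $k$ for each density. In particular, the coefficient
of $s^2$ in (\ref{explicit}) is the largest one valid for all $k$. The last
inequality in (\ref{explicit}) comes from the star decomposition of
\cite{DLS,S2} and is included because we need it.

By a {\em periodic lattice} $\bf L$ we mean a connected $k$-regular graph on
which $\mathbb Z^d$ acts freely with finitely many orbits. A {\em cell} is a
quotient ${\bf L}/\Gamma$, by a subgroup $\Gamma$ of finite index, which is a
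simple $k$-regular graph. Let $\epsilon_{\bf L}(\rho)$ be the usual
thermodynamic limit of $|E_0|/|\Lambda|$.

\begin{theorem}
Every cell $\Lambda$ of a periodic lattice $\bf L$ satisfies
\begin{equation}\label{cell}
\lambda(\Lambda,N)\geq\epsilon_{\bf L}(\rho)|\Lambda|\ .
\end{equation}
If $\bf L$ contains a cycle and $0<\rho<1$, then
$\epsilon_{\bf L}(\rho)>\epsilon_k(\rho)$. For the same densities, the
triangular lattice has strictly lower energy per site than the simple cubic
lattice.
\end{theorem}

We reach the tree through repeated double covers. This is the strategy used by
Csikv\'ari for matchings and classical partition functions \cite{C1,C2}; see
also \cite{Ru}. Section~2 proves the covering inequality that it requires.
Section~3 identifies the limit along the covers with (\ref{def}) and proves
Theorem~1. Theorem~2 is proved in Section~4 and Theorem~3 in Section~5.
Section~6 is a summary.

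\section{Setup: double covers}

In this section $\Lambda$ need not be regular. Given signs $\tau_e=\pm1$, the
double cover $\Lambda^\tau$ has two sites $x,x'$ for each $x\in\Lambda$. An
edge $e=\{x,y\}$ is replaced by $\{x,y\},\{x',y'\}$ if $\tau_e=1$, and by
$\{x,y'\},\{x',y\}$ if $\tau_e=-1$.

\begin{lemma}
The sequence $N\mapsto\lambda(\Lambda,N)$ is concave, and for all signs $\tau$
\begin{equation}\label{cover}
\lambda(\Lambda^\tau,M)\leq\max_{N+N'=M}
[\lambda(\Lambda,N)+\lambda(\Lambda,N')]\ .
\end{equation}
In particular, $\lambda(\Lambda^\tau,2N)\leq2\lambda(\Lambda,N)$.
\end{lemma}

The concavity is the result of \cite{J}; it also follows in a few lines from
the present argument. We use sums and differences of duplicate variables, as
in Ginibre's inequalities \cite{G,BLU}:
\[
c_x^*=(b_x^*+b_{x'}^*)/\sqrt2\ ,\qquad d_x^*=i(b_x^*-b_{x'}^*)/\sqrt2\ .
\]
Let $|0\rangle$ and $|2\rangle$ be the empty and the full state of the pair
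$x,x'$. Together with $|+\rangle=c^*|0\rangle$ and $|-\rangle=d^*|0\rangle$
they form an orthonormal basis, in which
\[
c^*=|+\rangle\langle0|+|2\rangle\langle+|\ ,\qquad
d^*=|-\rangle\langle0|+|2\rangle\langle-|\ .
\]
The hopping operator of the cover is
\begin{equation}\label{CD}
A^\tau=\sum_{e\in E\Lambda}(C_e+\tau_eD_e)\ ,
\end{equation}
where $C_e=c_x^*c_y+c_y^*c_x$ and $D_e=d_x^*d_y+d_y^*d_x$. The matrix elements
of $C_e$ and $D_e$ are $0$ or $1$. The nonzero ones describe the following
{\em moves} across $e$ and their mirror images, with the upper signs for $C_e$
and the lower signs for $D_e$:
\begin{equation}\label{moves}
(\pm,0)\leftrightarrow(0,\pm)\ ,\qquad(\pm,2)\leftrightarrow(2,\pm)\ ,\qquad
(0,2)\leftrightarrow(\pm,\pm)\ .
\end{equation}
Taking absolute values of the coefficients of a vector shows that, at each
particle number, the largest eigenvalue of (\ref{CD}) is maximal for
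$\tau\equiv1$. That cover consists of two disjoint copies of $\Lambda$, which
proves (\ref{cover}).

For concavity we may, by continuity, add a small positive hopping between all
pairs of sites of $\Lambda$. Take $\tau\equiv1$ and $2N$ particles. A
symmetrized product of two ground states is a top eigenvector which is even
under the exchange of the two copies. It is therefore supported on
configurations with an even number of $-$, and hence also an even number of
$+$. The absolute values of its coefficients form another top eigenvector
$\Psi$, whose support is closed under moves by the eigenvalue equation.
Annihilating the $+$ and the $-$ in pairs, we find in the support a
configuration of $0$'s and $2$'s only. This has $N$ particles in each copy. So
$\Psi$ has a nonzero component in the invariant subspace with particle numbers
$(N,N)$, and its eigenvalue is at most $2\lambda(\Lambda,N)$. It follows that
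$\lambda(\Lambda,N+1)+\lambda(\Lambda,N-1)\leq2\lambda(\Lambda,N)$, and Lemma~1
is proved.

We also need the known fact \cite{C1} that every $k$-regular graph starts a
tree-like sequence of successive double covers. Indeed, let $g$ be the girth.
For random signs, the mean number of $g$-cycles in $\Lambda^\tau$ equals their
number in $\Lambda$, while $\tau\equiv1$ doubles it. Some choice therefore
lowers it. Shorter cycles never appear, so repetition makes the girth tend to
infinity.

\section{Locality of the ground state}

For $k\geq3$ the boundary of a finite part of $\bf T$ is comparable to its
volume, so the energy of a tree-like graph cannot be found by cutting the graph
into pieces. We show instead that in a symmetry-breaking field the ground state
is determined locally. For real $\mu$ and $h\geq0$ let $F_\Lambda(\mu,h)$ be
the largest eigenvalue of
\[
K=A+\mu\sum_xn_x+h\sum_x(b_x+b_x^*)\ .
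\]
For $h>0$ its eigenvector $\psi$ is unique and is a positive function of the
occupied set $X\subset\Lambda$, by the Perron--Frobenius theorem. Put
\[
r_x(X)=\psi(X\triangle\{x\})/\psi(X)\ .
\]

\begin{lemma}
Fix $k$, $\mu$ and $h>0$, and consider all finite graphs with degrees at most
$k$. The ratios $r_x(X)$ lie between two positive constants. For each
$\varepsilon>0$ there is an $R$ such that the ball of radius $R$ about $x$,
with its occupation numbers, determines $r_x(X)$ to within $\varepsilon$.
\end{lemma}

The proof takes three steps.

\vspace{2mm}
{\it Complex fields}

We claim that $r_x(X)$ extends to a holomorphic function of $h$ with positive
real part on ${\rm Re}\,h>0$. This is a form of the quantum Lee--Yang theorem
\cite{SF}, which has recently been used to prove spectral gaps \cite{RT,BGLW}.
We derive it with standard operations on zero-free polynomials \cite{COSW}.

Identify a vector $\phi$ with $P(z)=\sum_X\phi(X)\prod_{x\in X}z_x$, and call it
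{\em stable} if $P(z)\neq0$ whenever all ${\rm Re}\,z_x\geq0$. The constant
vector, $P=\prod(1+z_x)$, is stable. For $t>0$ and ${\rm Re}\,h>0$ the
following operators preserve stability.

(i) $e^{t\mu n_x}$ multiplies $z_x$ by a positive number.

(ii) $1+tb_x^*b_y$ acts by substituting $z_y+tz_x$ for $z_y$ and then deleting
the term in $z_x^2$. Fix the variables other than $z_x$ in the closed right
half-plane. The substitution gives a polynomial $q_0+q_1z_x+q_2z_x^2$ without
zeros in ${\rm Re}\,z_x\geq0$. Hence $q_0\neq0$. Unless the polynomial is
constant, $q_1/q_0$ is minus the sum of the reciprocal roots and has positive
real part. In either case $q_0+q_1z_x\neq0$ for ${\rm Re}\,z_x\geq0$.

(iii) $e^{th(b_x+b_x^*)}$ acts on the variable $z=z_x$ by
\[
P(z)\mapsto(\cosh th+z\sinh th)\,
P\Big(\frac{\sinh th+z\cosh th}{\cosh th+z\sinh th}\Big)\ .
\]
The M\"obius map multiplies $(1-z)/(1+z)$ by $e^{-2th}$, so it sends the closed
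right half-plane, including $\infty$, into the open one. The prefactor does not
vanish there.

Apply to the constant vector, $m$ times, the product of (i) over all sites,
(ii) over all ordered pairs of neighbors and (iii) over all sites, with (iii)
acting last. Call the result $\phi$. Each $\phi(X)$ is a nonzero multiple of
the value of a stable polynomial at $z_y=\coth th$ for $y\in X$ and
$z_y=\tanh th$ for $y\notin X$. So $\phi(X)\neq0$. Leaving one variable free
shows that $\phi(X)+z\phi(X\cup\{x\})$ is stable for $x\notin X$. The ratios
belonging to $\phi$ are therefore holomorphic in $h$ with positive real part.

Now put $t=\beta/m$, let $m\to\infty$ and then $\beta\to\infty$. For real
$h>0$ the ratios converge to $r_x(X)$, by the Trotter formula. Vitali's theorem,
applied in each limit to the bounded functions $(1-r)/(1+r)$, and the maximum
principle prove the claim.

\vspace{2mm}
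{\it Strong fields}

For large real $h$ we use the method of Kirkwood and Thomas \cite{KT,DK}. Write
$\psi=e^u$, where $u=\sum_{S\neq\emptyset}\hat u_S\sigma_S$ and
$\sigma_S=\prod_{x\in S}(1-2n_x)$. For a site or an edge $B$ let
\[
\nabla_Bu(X)=u(X\triangle B)-u(X)
=-2\sum_{|S\cap B|\ {\rm odd}}\hat u_S\sigma_S(X)\ .
\]
Let $\chi_e=(1-\sigma_e)/2$ and
${\cal G}f=\sum_{S\neq\emptyset}\hat f_S\sigma_S/(2|S|)$. Since
$\sum_x\nabla_x\sigma_S=-2|S|\sigma_S$, the function $K\psi/\psi$ is constant
if and only if
\begin{equation}\label{fix}
u=\Phi(u)\equiv{\cal G}\Big[\sum_x(e^{\nabla_xu}-1-\nabla_xu)
+\frac1h\sum_e\chi_ee^{\nabla_eu}+\frac\mu h\sum_xn_x\Big]\ .
\end{equation}
In the norm $\|u\|=\max_y\sum_{S\ni y}2^{|S|}|\hat u_S|$ we have
\begin{align}
\Big\|{\cal G}\sum_x\prod_{i=1}^j\nabla_xu_i\Big\|
&\leq j2^{j-1}\prod_i\|u_i\|\ ,\label{ml1}\\
\Big\|{\cal G}\sum_e\chi_e\prod_{i=1}^j\nabla_eu_i\Big\|
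&\leq2k(j+1)4^j\prod_i\|u_i\|\ .\label{ml2}
\end{align}
To see (\ref{ml1}), expand the product. A term with
$y\in S=S_1\triangle\cdots\triangle S_j$ has $y\in S_i$ for some $i$. As
$2^n/n$ is nondecreasing on the positive integers,
$2^{|S|}/|S|\leq|S_i|^{-1}\prod_l2^{|S_l|}$. The factor $|S_i|^{-1}$
compensates the sum over $x\in S_i$, and the sums over the other sets
$S_l\ni x$ are bounded by the norms. The same argument gives (\ref{ml2}). There
at most $k|S_i|$ edges meet $S_i$, the weighted coefficient sums of
$\nabla_eu_l$ and $\chi_e$ are at most $4\|u_l\|$ and $5/2$, and the additional
case $y\in e$ involves at most $k$ edges.

On the ball $\|u\|\leq\delta\leq1$ it follows that
$\|\Phi(u)\|\leq C(\delta^2+1/h)$, and that $\Phi$ has Lipschitz constant at
most $C(\delta+1/h)$, with $C=C(k,\mu)$. So we can choose $\delta$ and $h_0$,
independently of the graph, such that for $h\geq h_0$ the map $\Phi$ preserves
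the ball and contracts by a factor $\frac12$. Its fixed point gives a positive
eigenvector, which must be $\psi$. The iterates $u^{(j)}=\Phi^j(0)$ satisfy
\begin{equation}\label{iter}
|\ln r_x(X)-\nabla_xu^{(j)}(X)|\leq\|u-u^{(j)}\|\leq2^{-j}\ .
\end{equation}
By induction in (\ref{fix}) there are radii $R_j$, independent of the graph,
such that $\hat u^{(j)}_S$ vanishes unless $S$ has diameter at most $R_j$, and
depends only on the $R_j$-neighborhood of $S$. This proves Lemma~2 for
$h\geq h_0$.

\vspace{2mm}
{\it Arbitrary fields}

We pass from absence of zeros to locality by analytic continuation, as is done
for classical models in \cite{Re}. The functions $h\mapsto r_x(X)$ have positive
real part, and their values at $h_0$ lie in $[e^{-1},e]$ by (\ref{iter}). By the
Schwarz lemma they are uniformly bounded on compact subsets of
${\rm Re}\,h>0$. The lower bound follows from
$r_x(X)r_x(X\triangle\{x\})=1$.

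Take any sequence of pairs of ratios whose data agree on balls of radius
tending to infinity. Their differences tend to zero on $[h_0,\infty)$, and
hence at every $h>0$ by Vitali's theorem. Lemma~2 is proved.

\vspace{2mm}
{\it Proof of Theorem 1}

Fix $\mu$ and $h>0$. For $e=\{x,y\}$ put
$r_e(X)=r_x(X)r_y(X\triangle\{x\})$, and let
\[
\ell_x=\mu n_x+hr_x+\tfrac12\sum_{e\ni x}\chi_er_e\ .
\]
On a finite graph the eigenvalue equation reads
\begin{equation}\label{local}
\sum_x\ell_x(X)=F_\Lambda(\mu,h)\qquad\mbox{for every }X\ .
\end{equation}
By Lemma~2, exhausting $\bf T$ by finite subtrees defines, as uniform limits,
continuous functions $r_x,r_e,\ell_x$ of a configuration on $\bf T$. They still
satisfy $r_B(X)r_B(X\triangle B)=1$. Fix a site $o\in\bf T$. Taking
$X=\emptyset$ in (\ref{local}), we find along every tree-like sequence
\begin{equation}\label{limit}
F_{\Lambda_j}(\mu,h)/|\Lambda_j|\to\ell_o(\emptyset)\ .
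\end{equation}

Let $\omega$ be an invariant state of density $\rho$, and let
$U_B=\prod_{x\in B}(b_x+b_x^*)$. Since $U_Br_BU_B=r_B^{-1}$, we have
$r_B-U_B=r_B^{1/2}(1-U_B)r_B^{1/2}\geq0$. Also $A_e=\chi_eU_e$, and $\chi_e$
commutes with $U_e$ and $r_e$. Thus $b_o+b_o^*\leq r_o$ and
$A_e\leq\chi_er_e$, which gives
\begin{equation}\label{cw}
\tfrac k2\,\omega(A_e)+\mu\rho-h\leq\omega(\ell_o)\ .
\end{equation}

The right side depends only on the law of the occupation numbers in $\omega$.
We now use a theorem of Bowen (\cite{Bo}, Theorem 3.4; see \cite{BLS} for all
$k$): for every automorphism-invariant law of a subset of $\bf T$ there are a
tree-like sequence $\Lambda_j$ and sets $X_j\subset\Lambda_j$ such that, for
each $R$, the configuration in the $R$-ball about a uniformly chosen site
converges in distribution to that about $o$. By Lemma~2, (\ref{local}) and
(\ref{limit}),
\begin{equation}\label{sofic}
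\omega(\ell_o)=\lim_j|\Lambda_j|^{-1}\sum_x\ell_x(X_j)=\ell_o(\emptyset)\ .
\end{equation}

Now let $\Lambda$ and $N$ be given, with $\rho=N/|\Lambda|$. By concavity we can
choose $\mu$ so that $F_\Lambda(\mu,0)=\lambda(\Lambda,N)+\mu N$. By
(\ref{cover}), $F_\Lambda(\mu,0)/|\Lambda|$ does not increase under a double
cover. The field changes it by at most $h$. Applying (\ref{limit}) to a
tree-like sequence of double covers of $\Lambda$, we get
\[
\ell_o(\emptyset)\leq\lambda(\Lambda,N)/|\Lambda|+\mu\rho+h\ .
\]
Combining this with (\ref{cw}) and (\ref{sofic}) and letting $h\to0$ proves
(\ref{main}).

Conversely, take ground states on a tree-like sequence with
$N_j/|\Lambda_j|\to\rho$. For each finite subtree of $\bf T$, average their
restrictions over all embeddings of the subtree in $\Lambda_j$. These averages
are asymptotically consistent. Every limit point is thus an invariant state of
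density $\rho$, for which $\frac k2\omega(A_e)$ is the corresponding limit of
$\lambda(\Lambda_j,N_j)/|\Lambda_j|$. So the upper limit of this quotient is at
most $\epsilon_k(\rho)$. The lower limit is at least $\epsilon_k(\rho)$, by
(\ref{main}) and continuity.

\section{Energy estimates}

We prove Theorem~2, assuming $0<\rho<1$. For $0\leq\nu\leq1$ let
\[
\up=\sqrt{1-\nu}\,|0\rangle+\sqrt\nu\,|1\rangle\ ,\qquad
\dn=-\sqrt\nu\,|0\rangle+\sqrt{1-\nu}\,|1\rangle\ .
\]
With $q=\nu(1-\nu)$, $a=\up\langle\downarrow\!|$ and $m=a^*a$ we have
\begin{equation}\label{rot}
b=\sqrt q\,(1-2m)+(1-\nu)a-\nu a^*\ .
\end{equation}
If a one-site density matrix is diagonal in this basis, with weight
$t\leq\frac12$ on $\dn$, its density obeys
\begin{equation}\label{dens}
1-2\rho=(1-2\nu)(1-2t)\ ,\qquad q(1-2t)^2=s-t(1-t)\ .
\end{equation}
In particular $s-t\leq q\leq s$ and $t\leq2s$. Given $\rho$ and $t<\frac12$ with
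$t(1-t)\leq s$, one can solve (\ref{dens}) for $\nu$.

\vspace{2mm}
{\it Trial states on the tree}

We use tree tensor network states, cf.\ \cite{FNW}. Let $y>0$ and $w\geq0$. To
labels $\alpha\in\{0,1\}^k$ on the edges at a site assign the vector
\[
\Theta_\alpha=\up\ ,\qquad y\dn\ ,\qquad-\frac w{k-1}\up\ ,\qquad0
\]
according as $\sum\alpha_i$ is $0$, $1$, $2$ or larger. For a one-site operator
$O$ put
$O_{ij}=\sum_{\beta\in\{0,1\}^{k-1}}\langle\Theta_{i\beta},O\Theta_{j\beta}\rangle$.
For the identity this gives $p_i\delta_{ij}$, where
\[
p_0=1+(k-1)y^2+\frac{k-2}{2(k-1)}w^2\ ,\qquad p_1=y^2+\frac{w^2}{k-1}\ .
\]
Let $Z=p_0+p_1$. For a finite subtree, fix the labels on the edges leaving it
and form the vector
\[
\sum_{\rm inner\ labels}\ \prod_{{\rm inner}\ e}(-1)^{\alpha_e}
p_{\alpha_e}^{-1/2}\ \bigotimes_x\Theta_{\alpha(x)}\ .
\]
Sum the corresponding rank-one operators over the outer labels and divide by
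$Z$. Tracing out a leaf produces the factor
$(-1)^{i+j}(p_ip_j)^{-1/2}p_i\delta_{ij}=\delta_{ij}$. These density matrices
are therefore consistent and define an invariant state $\omega$. Its one-site
density matrix is diagonal with $t=ky^2/Z$, and on an edge
\[
\tfrac12\,\omega(A_e)=\frac1Z\left[\frac{b_{00}^2}{p_0}+\frac{b_{11}^2}{p_1}
-\frac{2b_{01}b_{10}}{\sqrt{p_0p_1}}\right].
\]
From (\ref{rot}),
\begin{align*}
b_{00}&=\sqrt q\,[p_0-2(k-1)y^2]\ ,&b_{01}&=y(1-\nu+w\nu)\ ,\\
b_{11}&=\sqrt q\,[p_1-2y^2]\ ,&b_{10}&=-y(\nu+w(1-\nu))\ .
\end{align*}
With $q$ determined by (\ref{dens}), we obtain
\begin{multline}\label{trial}
\epsilon_k(\rho)\geq\frac{kq}Z\left[\frac{(p_0-2(k-1)y^2)^2}{p_0}
+\frac{(p_1-2y^2)^2}{p_1}\right]\\
+\frac{2ky^2\,[q(1-w)^2+w]}{Z\sqrt{p_0p_1}}\ .
\end{multline}

First take $w=0$ and write $\gamma=y/Z$, so that $t(1-t)=k\gamma^2$. The right
side of (\ref{trial}) becomes
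$kq[(1-2t)^2+2\gamma p_0^{-1/2}+4\gamma^2p_0^{-1}]$. Here
$p_0^{-1/2}\geq p_0^{-1}\geq Z^{-1}=1-t\geq(1-2t)^2$. Choosing $y$ so that
$\gamma=s/k$ and $t<\frac12$, we find
\[
\epsilon_k(\rho)\geq ks(1-\gamma)(1+2\gamma+4\gamma^2)\geq ks(1+\gamma)
=ks+s^2\ .
\]

Next let $k\geq3$, and take $w=s/(k-2)$ and $y^2=w^2(k-2)/(k-1)$. Then
$p_1=w^2$, both $p_0$ and $Z$ are $1+O(s^2/k)$, and
$t\leq ks^2/[(k-1)(k-2)]\leq s$. By the Cauchy--Schwarz inequality the first
term of (\ref{trial}) is at least $kq(1-2t)^2\geq k(s-t)$. The second is
$\frac{2ks^2}{k-2}[1+O(s/k)]$. Adding them,
\[
\epsilon_k(\rho)\geq ks+\frac k{k-1}s^2-O(s^3/k)\ ,
\]
which is one half of (\ref{asym}). For $k=2$ both halves follow from Theorem~1
and the exact solution on long cycles \cite{LSM}:
$\epsilon_2(\rho)=\frac2\pi\sin\pi\rho=2s+2s^2+O(s^3)$.

Table~1 evaluates (\ref{trial}) at half filling, where $q=\frac14$. For
comparison, the Monte Carlo value for the square lattice \cite{SH} is $1.0976$
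in our units.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$k$&2&3&4&6&8\\ \hline
$y$&0.27&0.13&0.08&0.05&0.035\\
$w$&0.07&0.05&0.03&0.02&0.014\\ \hline
$ks$&0.5&0.75&1&1.5&2\\
estimate of \cite{S1}&0.538&0.768&1.012&1.507&2.005\\
bound (\ref{trial})&0.624&0.847&1.085&1.576&2.072\\ \hline
\end{tabular}
\end{center}
{\em Table 1.} Estimates of $|E_0|/|\Lambda|$ at $\rho=\frac12$. The last row is
rounded down and is a lower bound on every $k$-regular graph.

\vspace{2mm}
{\it Stars}

Write $A=\frac12\sum_x\sum_{e\ni x}A_e$. The inner sum conserves the number $j$
of particles on $x$ and its neighbors, and it changes $n_x$. Its off-diagonal
block is the incidence matrix between the $j$-subsets and the $(j-1)$-subsets
of $k$ points, whose norm is $\sqrt{j(k+1-j)}$. In the ground state, with $x$
chosen uniformly, let $P_j$ be the probability of the value $j$ and $\pi_j$ the
conditional probability of $n_x=1$. The Cauchy--Schwarz inequality gives
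\[
\frac{\lambda(\Lambda,N)}{|\Lambda|}\leq
\Big(\sum_jP_j\,j(k+1-j)\Big)^{1/2}\Big(\sum_jP_j\,\pi_j(1-\pi_j)\Big)^{1/2}.
\]
Since $\sum P_jj=(k+1)\rho$ and $\sum P_j\pi_j=\rho$, Jensen's inequality bounds
this by $(k+1)s$. This completes the proof of (\ref{explicit}).

\vspace{2mm}
{\it Expanders}

It remains to prove the upper bound in (\ref{asym}) for $k\geq3$. By Theorem~1
we are free to choose the graphs. Write the adjacency matrix of a $k$-regular
graph with $n$ sites as $\frac knJ+R$, where all entries of $J$ are $1$. Put
$\kappa=2\sqrt{k-1}+\frac1{10}$, so that $k-\kappa\geq k/50$. By Friedman's
theorem \cite{F}, a random $k$-regular graph has $\|R\|\leq\kappa$ with
probability tending to one. Such graphs are also tree-like with probability
tending to one, and we fix a sequence with both properties. Its spectral
distributions converge to that of $\bf T$ \cite{M}, so
$n^{-1}{\rm Tr}\,(k-R)^{-1}$ tends to the Green function of the tree at the
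origin, $(k-1)/[k(k-2)]$. Consequently, with $\theta=k/(k-1)$,
\begin{equation}\label{W}
W=(R-\theta)^2(k-R)^{-1}\geq0\ ,\qquad n^{-1}{\rm Tr}\,W\to\theta\ ,\qquad
\|W\|\leq C\ .
\end{equation}
In this part $C$ denotes absolute constants, and $o(1)$ refers to $n\to\infty$.

We first give the ground state a definite phase by measuring a few sites, as in
\cite{BH}. Pick three disjoint random sets of $\lfloor\sqrt n\rfloor$ sites, and
measure the $i$-th Pauli matrix on the $i$-th set. On average this changes the
energy by $o(n)$. The mean of the $i$-th Pauli matrix over the unmeasured sites
commutes with all measured observables. It differs from the measured sample
mean by $o(1)$ in mean square, because the sample is random. Some outcome
therefore leaves a state with the following properties:
$\langle A\rangle/n\geq\epsilon_k(\rho)-o(1)$, the density is $\rho+o(1)$, and
the site averages of the three Pauli matrices have variance $o(1)$. After a
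gauge transformation, its site-averaged one-site density matrix is diagonal in
a basis $\up,\dn$ as above, with $t\leq\frac12$.

Write $b^*Rb$ for $\sum R_{xy}b_x^*b_y$, and similarly for other operators. By
the smallness of the variances and (\ref{dens}),
$\frac kn\langle b^*Jb\rangle=nk[s-t(1-t)]+o(n)$. The matrix $R$ annihilates
constants and has diagonal entries $-k/n$, so (\ref{rot}) gives
\begin{align*}
b^*Rb={}&(1-2q)\,a^*Ra-q\,(aRa+a^*Ra^*)+4q\,mRm\\
&-2\sqrt q\,(1-2\nu)(mRa+a^*Rm)+O(k)\ .
\end{align*}
The expectations of $a^*Ra$, $mRm$ and $mRa$ are at most $\kappa tn$ in
modulus. Put
\[
D=n^{-1}\langle a^*(k-R)a\rangle\geq(k-\kappa)t\ .
\]
The hard-core condition $a_x^2=0$ allows us to replace $R$ by $R-\theta$ in
$aRa$. By the Cauchy--Schwarz inequality and
$a_xa_y^*=a_y^*a_x+\delta_{xy}(1-2m_x)$,
\[
|\langle aRa\rangle|^2\leq nD\,\langle aWa^*\rangle
\leq nD\,({\rm Tr}\,W+\|W\|tn)\ .
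\]
Pass to a subsequence on which $\nu$, $t$ and $D$ converge. Using (\ref{W}) and
$q\leq s\leq\frac14$, we obtain
\begin{equation}\label{gain}
\epsilon_k(\rho)-ks\leq-(1-\eta)D+2s\sqrt{D(\theta+Ct)}\ ,\qquad
\eta=\frac{kt+7\kappa\sqrt s}{k-\kappa}\ .
\end{equation}

There is an absolute $\delta_0>0$ such that $s/k\leq\delta_0$ implies
$\eta\leq\frac34$: use $t\leq\frac12$ for large $k$, and $t\leq2s$ for the
remaining $k$. The left side of (\ref{gain}) is nonnegative, so in this case
$D\leq Cs^2$. Hence $t\leq Cs^2/k$ and $\eta\leq C\sqrt{s/k}$. Maximizing
(\ref{gain}) over $D$ now yields
\[
\epsilon_k(\rho)-ks\leq\frac{s^2(\theta+Ct)}{1-\eta}
\leq\theta s^2\big[1+C\sqrt{s/k}\big]\ .
\]
If $s/k>\delta_0$, the same bound, with a larger $C$, follows from
$\epsilon_k(\rho)\leq(k+1)s$. Theorem~2 is proved.

\section{The effect of short cycles}

The cell ${\bf L}/2\Gamma$ is obtained from ${\bf L}/\Gamma$ by $d$ successive
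double covers. By Lemma~1, $|E_0|/|\Lambda|$ at fixed density is nonincreasing
along the sequence ${\bf L}/2^j\Gamma$. This proves (\ref{cell}). The strict
inequalities of Theorem~3 need a quantitative form of Lemma~1. Call a cycle
{\em negative} if the product of its signs $\tau_e$ is $-1$.

\begin{lemma}
Given $k$, $l$ and $s_0>0$, there are $c>0$ and $n_0$ with the following
property. Suppose $\Lambda$ is connected, $|\Lambda|\geq n_0$, $s\geq s_0$, and
every site is within distance $l$ of a negative cycle of length at most $l$.
Then
\[
\lambda(\Lambda^\tau,2N)\leq2\lambda(\Lambda,N)-c|\Lambda|\ .
\]
\end{lemma}

We work with configurations in $\{0,+,-,2\}^\Lambda$. A move (\ref{moves})
between configurations $\alpha$ and $\beta$ has a sign $\tau_{\alpha\beta}$,
namely its matrix element in (\ref{CD}). A configuration on $V\subset\Lambda$ is
{\em frustrated} if moves inside $V$ connect it to a closed sequence of such
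moves with sign product $-1$. Sites in the states $\pm$ are called
{\em single}, and the others {\em even}. An edge is {\em active} if some move
across it is possible.

\vspace{2mm}
{\it Frustrated configurations}

Let $V$ be connected and contain a negative cycle of length at most $l$. We
show that a configuration with $l$ disjoint active edges in $V$ is frustrated.
By moves on these edges we can arrange at least two single sites and at least
$l-2$ even sites. A single site can be exchanged with an even neighbor, so the
single sites can be brought to any positions in $V$. We place exactly two of
them on the cycle, next to each other.

If they carry the same symbol, convert them to $(0,2)$. From there, create a
pair $(-,-)$, move one member around the cycle, and annihilate the pair across
the last edge. Each edge is used once, so the sign is $-1$. The same process
with $(+,+)$ has the same endpoints and sign $+1$.

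If they carry different symbols, move both once around the cycle in the same
direction. Again the sign is $-1$. The even sites may have been permuted, but
their order is restored by moves $(0,2)\leftrightarrow(+,+)\leftrightarrow(2,0)$,
which have sign $+1$. In both cases the configuration is frustrated.

\vspace{2mm}
{\it Their frequency}

Let $\psi$ be a real normalized top eigenvector of (\ref{CD}) with $2N$
particles, and let $p=\psi^2$. We have
$\lambda(\Lambda^\tau,2N)\geq2ks_0|\Lambda|$ and $\|C_e\pm D_e\|\leq2$, so the
mean number of active edges under $p$ is at least $ks_0|\Lambda|$.

Put $L=\lceil2kl/s_0\rceil$. By cutting a spanning tree of the line graph,
partition $E\Lambda$ into connected pieces having between $L$ and $2kL$ edges.
Pieces with fewer than $2kl$ active edges contain in total at most
$ks_0|\Lambda|/2$ active edges. The mean number of other pieces is therefore at
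least $s_0|\Lambda|/(4L)$, and each of these contains $l$ disjoint active edges.

Enlarge each piece to a connected set $V$ of at most $M=2kL+2l+1$ sites which
contains a negative cycle of length at most $l$. Each $V$ is within distance
one of a bounded number of the others. We may thus split the sets into a
bounded number of families with mutual distances at least two. One of these
families, $\cal V$, satisfies
\begin{equation}\label{freq}
\sum_{V\in\cal V}p(\mbox{the configuration on $V$ is frustrated})
\geq c_1|\Lambda|
\end{equation}
with $c_1=c_1(k,l,s_0)>0$.

\vspace{2mm}
{\it The gain in energy}

For a probability $p'$ on configurations with $2N$ particles let
${\cal E}_e(p')=\sum\sqrt{p'_\alpha p'_\beta}$, summed over ordered pairs
related by a move across $e$. Using $\sqrt{p'}$ as a trial vector for
$\tau\equiv1$, we have $\sum_e{\cal E}_e(p')\leq2\lambda(\Lambda,N)$. The
numbers $E_e=\langle\psi,(C_e+\tau_eD_e)\psi\rangle$ sum to
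$\lambda(\Lambda^\tau,2N)$ and obey $|E_e|\leq{\cal E}_e(p)\leq2$.

Let $T_V$ be the Markov operator which, with probability $\eta$, replaces the
configuration on $V$ by a uniformly chosen one with the same particle number.
We take $p'=\prod_{V\in\cal V}T_V\,p$. The factors commute. By the
Cauchy--Schwarz inequality, $T_V$ does not decrease ${\cal E}_e$ when $e$ is
disjoint from $V$. Each edge meets at most one member of $\cal V$. If it meets
none, then ${\cal E}_e(p')\geq E_e$. If it meets $V$, then
${\cal E}_e(p')\geq{\cal E}_e(T_Vp)\geq(1-\eta)E_e$.

For the edges inside $V$ we can do better. Fix the configuration outside $V$,
and let $f$ be the normalized restriction of $\psi$. Put $Q=4^M$,
$\zeta=\eta/Q$ and $v_\alpha=(f_\alpha^2+\zeta)^{1/2}$. The conditional
probability of $\alpha$ under $T_Vp$ is at least $(1-\eta)v_\alpha^2$. Each
move thus contributes an excess of at least $(1-\eta)g_{\alpha\beta}$, where
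\[
g_{\alpha\beta}=v_\alpha v_\beta-\tau_{\alpha\beta}f_\alpha f_\beta
\geq\frac\zeta2\Big(\frac{v_\alpha}{v_\beta}+\frac{v_\beta}{v_\alpha}\Big)\ .
\]
This is the inequality of arithmetic and geometric means for
$1-\zeta/v_\alpha^2$ and $1-\zeta/v_\beta^2$. Let $G$ be the largest
$g_{\alpha\beta}$. Then $G\geq\zeta$, and $v_\beta\geq v_\alpha\zeta/(2G)$
across every move.

A closed sequence of sign $-1$ contains a move with
$\tau_{\alpha\beta}f_\alpha f_\beta\leq0$, and for this move
$G\geq v_\alpha v_\beta$. If $\alpha_0$ is frustrated, both ends of such a move
are fewer than $Q$ moves away from $\alpha_0$. Hence
$G\geq(\zeta/2G)^{2Q-1}f_{\alpha_0}^2$, and so
\[
G\geq(\zeta/2)^{1-1/(2Q)}f_{\alpha_0}^2\ .
\]
There are at most $Q$ choices of $\alpha_0$. Averaging over the outside
configurations and using (\ref{freq}), we arrive at
\[
\frac{2\lambda(\Lambda,N)-\lambda(\Lambda^\tau,2N)}{|\Lambda|}\geq
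(1-\eta)\,\frac{c_1}Q\Big(\frac\eta{2Q}\Big)^{1-1/(2Q)}-k\eta\ .
\]
The right side is positive for small $\eta$. Lemma~3 is proved.

\vspace{2mm}
{\it Periodic lattices}

Suppose $\bf L$ contains a cycle. In a large cell, choose a maximal family of
disjoint translates of it, and put $\tau_e=-1$ on exactly one edge of each.
Lemma~3, followed by Theorem~1 for the cover, gives
$\epsilon_{\bf L}(\rho)\geq\epsilon_k(\rho)+c/2$.

Finally, the $L\times L$ cell of the triangular lattice is the quotient of the
cubic lattice by the group generated by $(1,1,1)$, $(L,0,0)$ and $(0,L,0)$.
Replacing $(1,1,1)$ by $(2,2,2)$ gives a double cover for which all elementary
triangles are negative. This cover is again a cell of the cubic lattice.
Lemma~3 and (\ref{cell}) give
$\epsilon_{\rm triangular}(\rho)\geq\epsilon_{\rm cubic}(\rho)+c/2$, which
completes the proof of Theorem~3.

\section{Summary and concluding remarks}

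Among all graphs of coordination number $k$, the supremum of the ground state
energy per site of hard-core bosons is the energy $-\epsilon_k(\rho)$ of the
Bethe lattice. It lies below the constant-wave-function value $-ks$ by at least
$s^2$. The difference is asymptotic to $ks^2/(k-1)$ whenever $s/k\to0$. For a
periodic lattice, trial states on the tree bound the energy from above and
finite cells bound it from below, with no boundary correction on either side.

The grand-canonical form of the result is
$F_\Lambda(\mu,0)\geq|\Lambda|\max_\rho[\epsilon_k(\rho)+\mu\rho]$. It follows
from (\ref{cw}) and (\ref{sofic}) as in Section~3, and by Theorem~1 it is
asymptotically attained on tree-like sequences.

We have no closed formula for $\epsilon_k$ when $k\geq3$, and we do not claim
that the numbers in Table~1 are its exact values. Two further questions remain.
One is whether $ks+ks^2/(k-1)$ is a lower bound on $\epsilon_k$ at all
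densities. The other is whether Lemma~1 extends to covers with an arbitrary
number of sheets.

\end{document}
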